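\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\title{\texorpdfstring{$d$}{d}-improper Hoffman colourings without interlacing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Guo, Kang and Zwaneveld on equality in Bilu's spectral bound for the $d$-improper chromatic number. One sum of non-negative terms gives the bound. When the sum vanishes we obtain one linear equation, from which the structure of the colouring can be read off. No quotient matrices or eigenvalue interlacing are needed. One clause of the published statement has its implication reversed: we prove it in the correct direction and give counterexamples to the printed one for every $d$.

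We also derive the same authors' theorem on clustered colourings of $G\boxtimes K_t$ from a single application of Hall's theorem.
\end{abstract}

\section{Introduction}

A colouring of a graph is \textsl{$d$-improper} if no vertex shares its colour with more than $d$ of its neighbours, and \textsl{$t$-clustered} if no monochromatic component has more than $t$ vertices. We write $\chi^d(G)$ and $\chi^{\underline t}(G)$ for the fewest colours with which $G$ can be coloured in these two ways. Wood~\cite{Wood} surveys both parameters.

Our starting point is Bilu's extension of the Hoffman bound~\cite{Hoffman}, which is the case $d=0$ of the following. Here $\lambda_1\geq\dots\geq\lambda_n$ are the eigenvalues of the adjacency matrix $A$ of $G$.

\begin{Theorem}[Bilu~\cite{Bilu}]\label{thm:bilu}
If $G$ has at least one edge and $d\geq0$ is an integer, then
\[
\chi^d(G)\geq\frac{\lambda_1-\lambda_n}{d-\lambda_n}.
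\]
\end{Theorem}

A $d$-improper colouring with exactly $(\lambda_1-\lambda_n)/(d-\lambda_n)$ colours is a \textsl{$d$-improper Hoffman colouring}. The main theorem of Guo, Kang and Zwaneveld~\cite[Theorem~10]{GKZ} consists of Bilu's bound together with four statements about such colourings. For $d=0$, the equality case was studied by Blokhuis, Brouwer and Haemers~\cite{BBH} for regular graphs, and by Abiad~\cite{Abiad} and Abiad, Bosma and van Veluw~\cite{ABV} for irregular graphs.

The proofs in~\cite{Abiad,ABV,GKZ} follow a common route. They form a weighted quotient matrix, bound its trace by interlacing, and apply Fiol's lemma on tight interlacing~\cite{Fiol}. In~\cite{ABV,GKZ} the entries of the quotient matrix are then recovered from its spectral decomposition. We dispense with all of these steps. If $u$ is an eigenvector for $\lambda_1$ and $x$ is its restriction to a class of a Hoffman colouring, then we show directly that
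\[
(A-\lambda_nI)\,x=(d-\lambda_n)\,u,
\]
and each of the four statements follows in a few lines.

The ingredients are classical. Up to scaling, our test vectors are those of Nikiforov's proof of the Hoffman bound~\cite{Nikiforov}; see also Kenter~\cite{Kenter} for a related averaging argument that permits monochromatic edges. Turning a vanishing positive semidefinite form into an eigenvector is the usual way to treat equality in the ratio bound for independent sets, as in Godsil and Newman~\cite[Section~4]{GN}. Our contribution is the observation that these two ideas together give the whole theorem of~\cite{GKZ}, for every $d$.

One correction is necessary. Put $m=\chi^d(G)$. As printed, part~(c) of \cite[Theorem~10]{GKZ} says that if the Hoffman colouring is unique, then $\lambda_n$ has multiplicity exactly $m-1$. This is false for every $d$, as we show in Section~\ref{sec:unique}. The argument given in~\cite{GKZ} proves the converse, for connected graphs, and the converse is also the statement recorded for $d=0$ in~\cite{AHZ}. We therefore state and prove part~(c) in that direction. The bound and the other three parts are proved as stated in~\cite{GKZ}.

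Guo, Kang and Zwaneveld also conjectured that $\chi(G)=\chi^d(G\boxtimes K_{d+1})$. Norin and Steiner~\cite{NS} disproved this for every $d\geq2$, and Lecomte~\cite{Lecomte} showed that the ratio of the two sides can approach~$2$. The clustered analogue is true \cite[Theorem~19]{GKZ}, and we give a short proof of it as well.

The paper is organized as follows. Section~\ref{sec:prelim} lists the facts from linear algebra that we use. Section~\ref{sec:hoffman} contains the proof of the main theorem, and Section~\ref{sec:clustered} treats clustered colourings.

\subsection{Definitions}

Graphs are finite and simple, and $N(v)$ is the set of neighbours of $v$. Let $X_1,\dots,X_m$ be a partition of $V(G)$ and let $u\in\mathbb R^{V(G)}$ be a positive vector. The partition is \textsl{weight-regular} with respect to $u$ if there are numbers $b_{ij}$, its \textsl{weight-intersection numbers}, such that
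\[
\sum_{w\in N(v)\cap X_j}u_w=b_{ij}\,u_v\qquad\text{for all $i,j$ and all $v\in X_i$.}
\]
For constant $u$ this says that each vertex of $X_i$ has $b_{ij}$ neighbours in $X_j$, and the partition is then called \textsl{equitable}.

The \textsl{lexicographic product} $G[H]$ is obtained by replacing each vertex $v$ of $G$ by a copy of $H$, the \textsl{fibre} over $v$, and completely joining the fibres over adjacent vertices. The strong product $G\boxtimes K_t$ is the graph $G[K_t]$. A colouring of $G$ \textsl{lifts} to $G[H]$ by giving the whole fibre over $v$ the colour of $v$.

\section{Preliminary observations}\label{sec:prelim}

In all spectral statements $G$ has at least one edge. Nothing is lost by this: for an edgeless graph, Bilu's fraction is undefined if $d=0$, and is $0<\chi^d(G)$ otherwise. Since $A$ is non-zero and has trace zero, $\lambda_n<0$, and so $d-\lambda_n>0$. We use two standard facts.
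\begin{enumerate}[(i)]
\item The matrix $M=A-\lambda_nI$ is positive semidefinite, and its kernel is the eigenspace of $\lambda_n$. Thus $y^TMy\geq0$ for all $y$, with equality only if $My=0$.
\item If $G$ is connected, then $\lambda_1$ has a positive eigenvector, the Perron eigenvector. If $G$ is regular, then the all-ones vector is an eigenvector for $\lambda_1$.
\end{enumerate}

\section{\texorpdfstring{$d$}{d}-improper Hoffman colourings}\label{sec:hoffman}

\subsection{The bound and its equality case}

\begin{Theorem}[Guo, Kang and Zwaneveld~\cite{GKZ}, with part (c) corrected]\label{thm:main}
Let $G$ be a graph with at least one edge, let $d\geq0$ be an integer, and put $m=\chi^d(G)$. Then
\[
m\geq\frac{\lambda_1-\lambda_n}{d-\lambda_n}.
\]
In the case of equality:
\begin{enumerate}[(a)]
\item $\lambda_n$ has multiplicity at least $m-1$;
\item if $G$ is connected, then the classes of any $d$-improper Hoffman colouring induce $d$-regular subgraphs and form a weight-regular partition with respect to the Perron eigenvector, with $b_{ii}=d$ and $b_{ij}=d-\lambda_n$ for $i\neq j$;
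\item if $G$ is connected and $\lambda_n$ has multiplicity exactly $m-1$, then the $d$-improper Hoffman colouring is unique up to renaming the colours; and
\item if $G$ is regular, then the classes of any $d$-improper Hoffman colouring form an equitable partition, in which a vertex has $d$ neighbours of its own colour and $d-\lambda_n$ of each other colour.
\end{enumerate}
\end{Theorem}

We prove the bound first and then the four parts, with the same notation throughout.

\begin{proof}[Proof of the bound]
Let $X_1,\dots,X_m$ be the classes of any $d$-improper colouring with $m$ colours. Let $F$ be the set of monochromatic edges, and let $k_v\leq d$ be the number of them at the vertex $v$. Take any unit eigenvector $u$ for $\lambda_1$, and let $x_i$ agree with $u$ on $X_i$ and be zero elsewhere. Then $\sum_ix_i=u$ and $\sum_i\|x_i\|^2=1$, and
\begin{equation}\label{eq:degree}
\sum_i x_i^TAx_i=\sum_{vw\in F}2u_vu_w\leq\sum_{vw\in F}(u_v^2+u_w^2)=\sum_vk_vu_v^2\leq d.
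\end{equation}
As $M$ is positive semidefinite, expanding and using $\sum_ix_i=u$ gives
\begin{equation}\label{eq:sum}
0\leq\sum_i\Bigl(x_i-\frac um\Bigr)^TM\Bigl(x_i-\frac um\Bigr)
=\sum_ix_i^TMx_i-\frac{u^TMu}{m}
\leq(d-\lambda_n)-\frac{\lambda_1-\lambda_n}{m}.
\end{equation}
This is the bound.
\end{proof}

Suppose from now on that the bound is attained. Then the right-hand side of \eqref{eq:sum} is zero, so every inequality in \eqref{eq:degree} and \eqref{eq:sum} is an equality. From \eqref{eq:degree} we get $k_v=d$ whenever $u_v\neq0$. From \eqref{eq:sum} and fact~(i) we get $M(x_i-u/m)=0$. Since $Mu=(\lambda_1-\lambda_n)u=m(d-\lambda_n)u$, this says that
\begin{equation}\label{eq:key}
Mx_i=(d-\lambda_n)\,u\qquad\text{for every }i.
\end{equation}

\begin{proof}[Proof of part (a)]
By \eqref{eq:key}, the vectors $x_i$ are non-zero. Their supports are disjoint, so they are linearly independent. Hence the $m-1$ vectors $x_i-x_m$ with $i<m$ are linearly independent, and by \eqref{eq:key} they lie in $\ker M$.
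\end{proof}

\begin{proof}[Proof of parts (b) and (d)]
Take $u$ to be the Perron eigenvector in (b), and a positive constant vector in (d). Then $k_v=d$ for all $v$, so each class induces a $d$-regular subgraph. The $v$-entry of \eqref{eq:key} reads
\[
\sum_{w\in N(v)\cap X_i}u_w=\lambda_n(x_i)_v+(d-\lambda_n)u_v=
\begin{cases}d\,u_v&\text{if }v\in X_i,\\(d-\lambda_n)\,u_v&\text{otherwise.}\end{cases}
\]
This is (b), and for constant $u$ it is (d).
\end{proof}

\begin{proof}[Proof of part (c)]
Take $u$ to be the Perron eigenvector. By hypothesis, the vectors $x_i-x_m$ span $\ker M$. Let $Z$ be a class of another Hoffman colouring, and let $z$ agree with $u$ on $Z$ and be zero elsewhere. Equation \eqref{eq:key} holds for both colourings, so $z-x_m\in\ker M$, and $z$ is a linear combination of the $x_i$. As $u$ is positive, $Z$ is a union of classes $X_i$. Both colourings have $m$ non-empty classes, so their classes coincide.
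\end{proof}

\begin{Remark}
Multiplying \eqref{eq:key} by $u^T$ gives $(\lambda_1-\lambda_n)\|x_i\|^2=d-\lambda_n$, that is, $\|x_i\|^2=1/m$. So all classes have the same weight, as was also found in~\cite{ABV,GKZ}. In a regular graph they have the same size.
\end{Remark}

\subsection{The direction of part (c)}\label{sec:unique}

This subsection is not needed for the proof. It shows that part~(c) had to be restated. For $d\geq1$, the graph $K_{d+1}$ already contradicts the printed version: it attains the bound with $m=1$, its colouring is unique, and $\lambda_n=-1$ has multiplicity $d>m-1$. The following example is less degenerate and covers $d=0$ too.

\begin{Example}
Let $L$ be the line graph of the prism, which consists of triangles $a_1a_2a_3$ and $b_1b_2b_3$ and the edges $a_ib_i$. Consider a proper $3$-edge-colouring of the prism, and let $\{i,j,k\}=\{1,2,3\}$. The edges $a_ib_i$ and $a_ja_k$ both avoid the colours of $a_ia_j$ and $a_ia_k$, so they have the same colour. Likewise $a_ib_i$ and $b_jb_k$ have the same colour. Thus $L$ has exactly one proper $3$-colouring, up to renaming, with classes $\{a_ib_i,a_ja_k,b_jb_k\}$. Moreover, $L$ is connected and $4$-regular, and $A(L)+2I=B^TB$ for the $6\times9$ incidence matrix $B$ of the prism. So the least eigenvalue of $L$ is $-2$, with multiplicity at least~$3$.

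Put $t=d+1$ and $G=L\boxtimes K_t$. Then $A(G)+I=(A(L)+I)\otimes J_t$, where $J_t$ is the all-ones matrix. Hence $G$ has $\lambda_1=5t-1$ and $\lambda_n=-t-1$, the latter with multiplicity at least~$3$. Bilu's bound is $6t/2t=3$, and the lifted colouring attains it.

By part~(d), in any $d$-improper Hoffman colouring of $G$, the closed neighbourhood of a vertex contains $t$ vertices of its own colour and $2t$ of each other colour. Vertices in one fibre have the same closed neighbourhood, so they have the same colour. Each vertex then has $d$ neighbours of its colour within its fibre, so adjacent fibres have different colours. The colouring is therefore the lift of the unique $3$-colouring of $L$. Yet $\lambda_n$ has multiplicity at least $3>m-1$.
\end{Example}

\begin{Remark}
Connectedness cannot be dropped from part~(c). For $d=0$, an edge together with an isolated vertex attains the bound with $m=2$, and $\lambda_n=-1$ is simple, but the isolated vertex may join either class.
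\end{Remark}

\section{The clustered chromatic numbers of \texorpdfstring{$G\boxtimes K_t$}{G x Kt}}\label{sec:clustered}

In~\cite{GKZ}, the next theorem is proved for $H=K_t$ by repeatedly shifting colours around cycles of an auxiliary graph until that graph is a forest, and then removing small components one at a time. A further lemma extends it to all $H$. We instead choose representatives for all fibres at once. This is in the spirit of Norin and Steiner's use of independent transversals~\cite{NS}, but Hall's theorem~\cite{Hall} suffices here: a finite family of finite sets has distinct representatives if, for every $k$, any $k$ of the sets together contain at least $k$ elements.

\begin{Theorem}[{\cite[Theorem~19 and Corollary~22]{GKZ}}]\label{thm:clustered}
Let $\ell$ and $t$ be positive integers, let $G$ be a graph, and let $H$ be a graph on $t$ vertices. Then
\[
\chi^{\underline\ell}(G)=\chi^{\underline{\ell t}}(G[H]).
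\]
In particular, $\chi^{\underline\ell}(G)=\chi^{\underline{\ell t}}(G\boxtimes K_t)$.
\end{Theorem}

\begin{proof}
The lift of an $\ell$-clustered colouring of $G$ is $\ell t$-clustered, which gives one inequality.

For the other, fix an $\ell t$-clustered colouring of $G[H]$, and let $\mathcal C_v$ be the set of monochromatic components that meet the fibre over $v$. For $S\subseteq V(G)$, the $t|S|$ vertices in the fibres over $S$ are covered by the components in $\bigcup_{v\in S}\mathcal C_v$, each of which has at most $\ell t$ vertices. Hence
\[
\ell\,\Bigl|\bigcup_{v\in S}\mathcal C_v\Bigr|\geq|S|.
\]
By Hall's theorem, applied to the sets $\mathcal C_v\times\{1,\dots,\ell\}$, we can choose $C_v\in\mathcal C_v$ for each $v$ so that no component is chosen more than $\ell$ times. Give $v$ the colour of $C_v$.

If adjacent vertices $v$ and $w$ receive the same colour, then $C_v=C_w$, because the fibres over $v$ and $w$ are completely joined. So all vertices of a monochromatic component of $G$ have made the same choice, and there are at most $\ell$ of them.
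\end{proof}

Taking $\ell=1$, and noting that $1$-improper and $2$-clustered colourings are the same, we recover the clustered form of the conjecture of~\cite{GKZ} and its case $d=1$.

\begin{Cor}[\cite{GKZ}]
Every graph $G$ satisfies $\chi(G)=\chi^{\underline t}(G\boxtimes K_t)$ for all $t\geq1$, and $\chi(G)=\chi^1(G\boxtimes K_2)$. \qed
\end{Cor}

\end{document}
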